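\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cSS}{\mathcal{SS}}
\newcommand{\Jj}{\overline{J^j}}
\newcommand{\Jp}{\overline{J^{\ell_p}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

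\begin{document}

\title[Closed operator ideals in Lorentz spaces]
{The diagram of closed operator ideals\\ in Lorentz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Lorentz sequence space $d_{w,p}$, $1\le p<\infty$, we determine which inclusions in the diagram of closed ideals of Kami\'nska, Popov, Spinu, Tcaciuc, and Troitsky are equalities. This settles both of their conjectures. Each inclusion left undecided in that diagram is either an equality or has $2^{\mathfrak c}$ closed ideals between its ends.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ideals}
Our subject is the lattice of closed two-sided ideals in the algebra $L(X)$ of bounded operators on a real Lorentz sequence space $X=d_{w,p}$. Its study was begun in~\cite{KPSTT}, whose notation we keep. Thus, $\mathcal K$ and $\cSS$ are the ideals of compact and of strictly singular operators, and $\cSS_{d_{w,p}}$ consists of the operators which are not bounded below on any copy of~$d_{w,p}$. We write $J_T$ for the ideal generated by~$T$. The ideals $J^{\ell_p}$ and $J^j$ consist of the operators which factor through $\ell_p$ and through the formal identity $j\colon\ell_p\to X$, respectively. The symbols $\wedge$ and $\vee$ denote the lattice operations on closed ideals.

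Two conjectures were made in~\cite{KPSTT}. The first one (Conjecture~4.5) says that $\Jj$ is the only immediate successor of~$\mathcal K$. It was proved there for spaces with exactly two non-equivalent symmetric basic sequences; an analogue for certain Orlicz spaces appears in~\cite{LSZ}. The second one (Conjecture~6.1) says that $\Jj=\Jp\wedge\cSS$. It was supported by two results for $p=1$, one on operators defined on $\ell_1$ and one on products of positive operators.

The closest later work is due to Wallis. For $1<p<2$ and $w\in\ell_{2/(2-p)}$, he found a chain of continuum many closed ideals inside $\Jp\wedge\cSS$ \cite[Corollary~2.7]{Wa1}, so the two conjectures cannot both hold for these spaces. He also proved that $\Jp\vee\cSS\ne\cSS_{d_{w,p}}$ for all $w$ and~$p$~\cite{Wa2}.

Since $L(X)$ has cardinality~$\mathfrak c$, it has at most $2^{\mathfrak c}$ closed ideals. We call an interval $[J_1,J_2]$ of closed ideals \term{wide} if it contains $2^{\mathfrak c}$ pairwise incomparable ones. Families of this size were constructed in $L(L_p)$ in~\cite{JS} and for other spaces in~\cite{FSZ2}. We will separate ideals by normalized traces, as in~\cite{SZ}, using the following observation.

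\begin{lemma}\label{ultra}
Let $(\Phi_m)$ be a bounded sequence in $L(X)^*$, and let $T_M\in L(X)$ for $M\subseteq\N$. Suppose that $\Phi_m(T_M)=1$ for $m\in M$ and that, for all $A,B\in L(X)$, $\Phi_m(AT_MB)\to0$ as $m\to\infty$ outside~$M$. Then, for every free ultrafilter $\cU$ on~$\N$,
$$
J_{\cU}=\bigl\{S\in L(X):\lim\nolimits_{\cU}\Phi_m(ASB)=0\text{ for all }A,B\in L(X)\bigr\}
$$
is a proper closed ideal which contains $T_M$ for some infinite~$M$. If a closed ideal $J$ contains every~$T_M$, then the $2^{\mathfrak c}$ ideals $J\wedge J_{\cU}$ are pairwise incomparable.
\end{lemma}

\begin{proof}
Clearly, $J_{\cU}$ is a closed ideal, and $T_M\in J_{\cU}$ if and only if $M\notin\cU$. There are $2^{\mathfrak c}$ free ultrafilters, and none of them contains another.
\end{proof}

\subsection{Classical inequalities}
Throughout, $q$ is the exponent conjugate to~$p$, and $(\epsilon_i)$ are independent random signs. The constants $C$ and $c$ may change from line to line.

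Krivine's inequality \cite[Theorem~1.f.14]{LT2} states that every operator $B$ between Banach lattices satisfies
\begin{equation}\label{krivine}
\Bignorm{\Bigl(\sum\abs{Bx_i}^2\Bigr)^{1/2}}\le2\norm B\,\Bignorm{\Bigl(\sum\abs{x_i}^2\Bigr)^{1/2}}.
\end{equation}
By Rosenthal's inequality~\cite{Ros}, for $2<q<\infty$ and independent symmetric random variables~$\xi_i$,
\begin{equation}\label{rosenthal}
\E\Bigl(\sum\xi_i^2\Bigr)^{q/2}\le\E\Bigl|\sum\xi_i\Bigr|^q
\le C_q\Bigl(\sum\E\abs{\xi_i}^q+\Bigl(\sum\E\xi_i^2\Bigr)^{q/2}\Bigr).
\end{equation}
Chevet's inequality \cite[Theorem~3.20]{LeT} and comparison with Gaussian variables show that an $N\times n$ matrix $G$ of independent signs satisfies
\begin{equation}\label{chevet}
\E\norm{G\colon\ell_2^n\to\ell_s^N}\le C_s(n^{1/2}+N^{1/s}),\qquad2\le s<\infty.
\end{equation}
Finally, the identity of an $n$-dimensional normed space has $2$-summing norm $\sqrt n$ \cite[Theorem~4.17]{DJT}.

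\subsection{Lorentz sequence spaces}
Fix $1\le p<\infty$. A \term{profile} is a concave non-decreasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$ and $\psi(1)=1$ which is affine between consecutive integers. We specify profiles by their values at integers. Let $\Lambda_\psi$ be the completion of $c_{00}$ in the norm given by
\begin{equation}\label{layer}
\norm x_\psi^p=\sum_n\bigl(\psi(n)-\psi(n-1)\bigr)x_n^{*p}
=\int_0^\infty\psi\bigl(\#\{i:\abs{x(i)}^p>\lambda\}\bigr)\,d\lambda,
\end{equation}
where $x^*$ is the non-increasing rearrangement of~$\abs x$. The span of the first $N$ unit vectors $e_1,\dots,e_N$ is denoted by~$\Lambda_\psi^N$.

As a function of $\abs x^p$, the expression \eqref{layer} is a norm. In particular, we have the \term{upper $p$-estimate} $\norm{\sum x_i}_\psi^p\le\sum\norm{x_i}_\psi^p$ for disjoint vectors. If $p=1$, then every finitely supported unit vector is a convex combination of \term{flat} vectors, that is, of vectors $x$ with $\abs x=1_A/\psi(\abs A)$.

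Now fix a non-summable sequence $1=w_1\ge w_2\ge\dots$ tending to zero, and put $W(n)=w_1+\dots+w_n$. Then $X=d_{w,p}=\Lambda_W$, and we write $X^N=\Lambda_W^N$. Every seminormalized block sequence in $X$ whose entries tend to zero has a subsequence equivalent to the unit vector basis $(f_n)$ of~$\ell_p$, and $X$ contains a complemented copy of~$\ell_p$ \cite[Lemma~1]{ACL}.

The \term{dilations} of a profile $\psi$ are the profiles $\psi^{(k)}(n)=\psi(kn)/\psi(k)$, $k\in\N$. They satisfy $\psi/k\le\psi^{(k)}\le k\psi$. The set of all profiles is compact under pointwise convergence. We denote by $\cD$ the set of limit points of $W^{(k)}$ as $k\to\infty$. It is non-empty, compact, and closed under dilations. Put
$$
\beta=\inf\bigl\{\gamma>0:\sup\nolimits_{k,n}W^{(k)}(n)/n^\gamma<\infty\bigr\}\in[0,1].
$$

\begin{lemma}\label{index}
There is $\phi\in\cD$ such that $\phi(n)\ge n^\beta$ for all $n\in\N$.
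\end{lemma}

\begin{proof}
Otherwise, $\beta>0$ and the open sets $\{\psi:\psi(n)<n^\gamma\}$ with $n\ge2$ and $0<\gamma<\beta$ cover~$\cD$. By compactness, there are $\gamma\in(0,\beta)$, $n_0$, and $k_0$ such that each $k\ge k_0$ satisfies $W(kn)<n^\gamma W(k)$ for some $2\le n\le n_0$. Iteration gives $W(kn)\le k_0(n_0n)^\gamma W(k)$ for all $k$ and~$n$, contrary to the definition of~$\beta$.
\end{proof}

Complemented subspaces of the following kind were used in~\cite{Wa2}.

\begin{lemma}\label{sums}
Let $Z=(\bigoplus\Lambda_{\psi_m}^{N_m})_{\ell_p}$. Suppose that either $\psi_m\in\cD$ for all~$m$, or $\psi_m=W^{(k_m)}$ with $W(k_m)\ge2W(\sum_{l<m}k_lN_l)$ for all~$m$. Then there are operators $I\colon Z\to X$ and $Q\colon X\to Z$ with $QI=\mathrm{id}_Z$. Each coordinate of $Qx$ in the $m$-th summand is a fixed multiple of the average of $x$ over a set of size~$k_m$, where $k_m\to\infty$.
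\end{lemma}

\begin{proof}
The first case reduces to the second, since $\psi_m\in\cD$ is approximated on $[1,N_m]$ by $W^{(k)}$ with arbitrarily large~$k$. In the second case, let $I$ send the unit vectors of the $m$-th summand to normalized indicators of sets of size~$k_m$, all these sets being disjoint. Then $I$ is isometric on each summand, and $\norm I\le1$.

Let $x_m$ lie in the image of the $m$-th summand. Put $L_m=\sum_{l<m}k_lN_l$ and $d_m(\lambda)=\#\{\abs{x_m}^p>\lambda\}$; the latter is zero or at least~$k_m$. Pairing $x_m^*$ with the weights $w_{L_m+1},\dots,w_{L_{m+1}}$, we get
$$
\Bignorm{\sum x_m}^p\ge\sum_m\int_0^\infty\bigl(W(L_m+d_m(\lambda))-W(L_m)\bigr)d\lambda\ge\frac12\sum\norm{x_m}^p.
$$
Let $Q$ be the contractive averaging projection onto $I(Z)$ followed by~$I^{-1}$.
\end{proof}

A sequence of finite-dimensional spaces will be called \term{admissible} if the $\ell_p$-sum of some subsequence is isomorphic to a complemented subspace of~$X$. A sequence of profiles $(\psi_m)$ is admissible if $(\Lambda_{\psi_m}^{N_m})$ is admissible for every choice of~$(N_m)$. By Lemma~\ref{sums}, $(W^{(k_m)})$ is admissible whenever $k_m\to\infty$.

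\subsection{Outline of the results}
The diagram obtained in \cite{KPSTT} is
$$
\xymatrix@R=0pt@C=11pt{
&&&\cSS\ar@{=>}[dr]&&&\\
\{0\}\ar@{=>}[r]&\mathcal K\subsetneq\Jj\ar[r]&\Jp\wedge\cSS\ar@{:>}[dr]\ar[ur]&&\Jp\vee\cSS\ar[r]&\cSS_{d_{w,p}}\ar@{=>}[r]&L(X).\\
&&&\Jp\ar[ur]&&&}
$$
Double arrows lead to immediate successors, which are unique when the arrow is solid. The four single arrows are inclusions that were not known there to be strict. Our description of them involves one condition on the weight:
\begin{equation}\tag{$*$}\label{star}
w\notin\ell_2\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\phi(n)}{W(n)}<\infty\quad\text{for every }\phi\in\cD.
\end{equation}

\begin{theorem}\label{main}
For every weight $w$ and every $1\le p<\infty$, the following hold.
\begin{enumerate}
\item[(i)] Every closed ideal properly containing $\mathcal K$ contains~$\Jj$.
\item[(ii)] If $p=1$, then $\Jj=\Jp\wedge\cSS$. If $p>1$, then $[\Jj,\Jp\wedge\cSS]$ is wide.
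\item[(iii)] If $p=1$ and \eqref{star} holds, then $\cSS=\Jj$; hence $\Jp\wedge\cSS=\cSS$ and $\Jp\vee\cSS=\Jp$. In all other cases, both $[\Jp\wedge\cSS,\cSS]$ and $[\Jp,\Jp\vee\cSS]$ are wide.
\item[(iv)] The interval $[\Jp\vee\cSS,\cSS_{d_{w,p}}]$ is wide.
\end{enumerate}
\end{theorem}

So the first conjecture is always true, and the second is true precisely when $p=1$. We also answer, in the negative, the question following \cite[Corollary~6.7]{KPSTT} (Remark~\ref{question}). On $d_{w,1}$, strict singularity is equivalent to weak compactness \cite[Theorem~3.6]{KPSTT}, which gives the following.

\begin{corollary}
For every~$w$, the algebra $L(d_{w,1})$ has exactly $2^{\mathfrak c}$ closed ideals. The number of those consisting of weakly compact operators is three if \eqref{star} holds and $2^{\mathfrak c}$ otherwise.
\end{corollary}

For example, $w_n=n^{-\theta}$ with $0<\theta\le1$ satisfies \eqref{star} if and only if $\theta\le\frac12$, since for $\theta<1$ the only member of $\cD$ is $\phi(n)=n^{1-\theta}$.

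Part~(i) and all the equalities are proved in Section~\ref{sec-j}. The wide intervals are obtained in Theorems~\ref{wide1}, \ref{wide2}, \ref{wide3}, and~\ref{wide4}.

\section{Operators factorable through the formal identity}\label{sec-j}

Let $\tau_n(x)$ be the norm in $X$ of the vector obtained by deleting the $n$ entries of $x$ of largest modulus. This is the distance from $x$ to the vectors with at most $n$ non-zero entries. Hence $\tau_{n+n'}(x+y)\le\tau_n(x)+\tau_{n'}(y)$, and
\begin{equation}\label{tail}
\norm y\le\tau_n(x)+n\norm y_\infty\qquad\text{whenever }\abs y\le\abs x.
\end{equation}
As in~\cite{KPSTT}, a bounded set is \term{almost lengthwise bounded} (a.l.b.) if $\tau_n\to0$ uniformly on it. The sum of two a.l.b.\ sets is a.l.b. The unit ball $B_{\ell_p}$ is a.l.b.\ because $\norm y^p\le l\norm y_\infty^p+w_l\norm y_p^p$ for every~$l$. If $p=1$ and $w\in\ell_2$, then $B_{\ell_2}$ is a.l.b.\ because $\norm y\le l\norm y_\infty+\norm{w|_{(l,\infty)}}_2\norm y_2$.

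The next lemma is a variant of \cite[Corollary~6.4]{KPSTT}.

\begin{lemma}\label{alb}
An operator $T\in L(X)$ is strictly singular if and only if $T(B_X)$ is a.l.b.
\end{lemma}

\begin{proof}
By Milman's lemma \cite[Lemma~3.3]{KPSTT}, an $n$-dimensional subspace of $c_0$ contains a non-zero vector attaining its sup-norm at $n$ coordinates. So an infinite-dimensional subspace of $X$ has unit vectors of arbitrarily small sup-norm, and its unit ball is not a.l.b.\ by~\eqref{tail}. This proves sufficiency.

Conversely, suppose that $\tau_n(Tz_n)>2\eps$ with $z_n\in B_X$. We may assume that $(z_n)$ and $(Tz_n)$ converge coordinate-wise. Choose $n'>n$ with $\tau_{n'-n}(Tz_n)<\eps$, and put $x_n=z_{n'}-z_n$. Then $(x_n)$ and $(Tx_n)$ are coordinate-wise null, and $\tau_n(Tx_n)>\eps$. Along a subsequence, both are equivalent to seminormalized block sequences, the second one to a sequence of restrictions $y_n$ of $Tx_n$ with $\tau_n(y_n)>\eps/2$. Deleting the $n$ largest entries of $y_n$ leaves a seminormalized block sequence whose entries tend to zero. Thus, along a further subsequence, $(Tx_n)$ dominates $(f_n)$, which dominates~$(x_n)$. Hence $T\notin\cSS$.
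\end{proof}

\begin{theorem}\label{successor}
If $T\in L(X)$ is not compact, then $J^j\subseteq J_T$.
\end{theorem}

\begin{proof}
If $T\notin\cSS$, then $J^{\ell_p}\subseteq J_T$ by \cite[Theorem~3.1]{KPSTT}, so let $T\in\cSS$. Taking differences, we find a bounded sequence $(x_n)$ such that $(x_n)$ and $(Tx_n)$ are coordinate-wise null and $\inf\norm{Tx_n}>0$. By Lemma~\ref{alb} and~\eqref{tail}, $\inf\norm{Tx_n}_\infty>0$. After rescaling, $(Tx_n)(i_n)=1$ for some $i_n\to\infty$. Pass to a subsequence for which $(i_n)$ is strictly increasing, $(x_n)$ is dominated by~$(f_n)$, and $\sum_{m\ne n}\abs{(Tx_n)(i_m)}<1$.

Put $Bf_n=x_n$ and $Ay=\sum_my(i_m)e_m$. Then $ATB=(\mathrm{id}+D)j$, where $D\in L(X)$ and $\norm D<1$. Therefore $j=(\mathrm{id}+D)^{-1}ATB$.
\end{proof}

For the rest of this section, $p=1$. Given $A\in L(\ell_1,X)$ and $t>0$, define $A_t\in L(\ell_1,X)$ by $A_tf_n=\sign(Af_n)\min(\abs{Af_n},t)$. The number of entries of $Af_n$ exceeding $t$ in modulus is bounded in terms of $\norm A/t$. Consequently,
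\begin{equation}\label{trunc}
A=A_t+jS_t\quad\text{and}\quad\norm{A_ty}_\infty\le t\norm y_1,
\end{equation}
where $S_t\in L(\ell_1)$ has norm bounded in terms of $t$, $\norm A$, and~$w$.

\begin{theorem}\label{conj2}
If $p=1$, then $\overline{J^{\ell_1}}\wedge\cSS=\Jj$.
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ is part of the diagram. Let $T\in\cSS$ and $\norm{T-AB}<\eps$, where $A\in L(\ell_1,X)$, $B\in L(X,\ell_1)$, and $\norm B\le1$. For each $t>0$,
$$
A_tB=(AB-T)+(T-jS_tB),
$$
and the last operator maps $B_X$ onto an a.l.b.\ set. So there is $n$ with $\tau_n(A_tBx)\le2\eps$ on~$B_X$. If $0<t'<\min(t,\eps/n)$, then \eqref{tail} gives
$$
\norm{A_{t'}Bx}\le\tau_n(A_{t'}Bx)+\eps\le3\eps+\norm{(A_t-A_{t'})Bx},\qquad x\in B_X.
$$
Choose $t_0>t_1>\dots>t_m$ so that this holds for all consecutive pairs. By~\eqref{layer},
$$
\sum_{k=1}^m\norm{(A_{t_{k-1}}-A_{t_k})f_i}=\int_{t_m}^{t_0}W\bigl(\#\{\abs{Af_i}>\lambda\}\bigr)d\lambda\le\norm A.
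$$
By convexity, the same bound holds with $Bx$ in place of~$f_i$. Averaging over~$k$, we obtain
$$
\Bignorm{T-j\Bigl(\frac1m\sum_{k=1}^mS_{t_k}\Bigr)B}\le4\eps+\frac{\norm A}m.
$$
Since $m$ is arbitrary, the distance from $T$ to $J^j$ is at most~$4\eps$.
\end{proof}

For $v\in X^*$, put $\abs v_k=(v_1^*+\dots+v_k^*)/W(k)$. Testing on flat vectors shows that $\norm v=\sup_k\abs v_k$. In particular, $X^*\subseteq c_0$ and $\norm w_{X^*}=1$.

\begin{lemma}\label{rows}
Suppose that $p=1$ and \eqref{star} holds. Let $T\in\cSS$ be a contraction with rows $v_i=T^*e_i^*$. For each $\delta>0$ there is $R$ such that $\#\{i:\abs{v_i}_k>\delta\}\le R$ for all~$k$.
\end{lemma}

\begin{proof}
If $\abs F=n$ and $x\in B_X$, then $\norm{(Tx)|_F}_1\le l+\tau_l(Tx)\,n/W(n)$ for every~$l$. By Lemma~\ref{alb}, it follows that $\norm{(Tx)|_F}_1\le\eta_nn/W(n)$ for a fixed sequence $\eta_n\to0$.

Call a family $(D_i)_{i\in F}$ of disjoint sets a $k$-packing if $\abs{D_i}\le k$ and $\norm{v_i|_{D_i}}_1\ge\delta W(k)/2$. Given a $k$-packing with $n$ members, the vector $x=W(k)^{-1}\sum_F\epsilon_i\sign(v_i)1_{D_i}$ satisfies
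$$
\norm x\le W^{(k)}(n)\quad\text{and}\quad\E\sum_F\epsilon_i(Tx)(i)\ge\delta n/2.
$$
Hence $W^{(k)}(n)\ge\delta W(n)/(2\eta_n)$. Passing to subfamilies gives the same for all smaller~$n$. If there were arbitrarily large packings, a limit point $\phi$ of the corresponding profiles $W^{(k)}$ would satisfy $\phi/W\to\infty$. This is impossible, because either $\phi\in\cD$ or $\phi=W^{(k)}\le kW$ for some~$k$. So all packings have at most $n_0$ members, with $n_0$ independent of~$k$.

Fix~$k$, and let $D$ be the union of a maximal $k$-packing. Then $\abs D\le n_0k$, and maximality implies that $\norm{v_i|_D}_1\ge\delta W(k)/2$ whenever $\abs{v_i}_k>\delta$. If $i_1,\dots,i_r$ are distinct indices of this kind, then the cotype~$2$ inequality in $\ell_1$ yields
$$
\frac{\delta W(k)}2\Bigl(\sum_{l\le r}w_l^2\Bigr)^{1/2}
\le\sqrt2\,\E\Bignorm{\Bigl(T^*\sum_{l\le r}\epsilon_lw_le_{i_l}^*\Bigr)\Big|_D}_1\le\sqrt2\,n_0W(k).
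$$
Since $w\notin\ell_2$, this bounds $r$ independently of~$k$.
\end{proof}

\begin{theorem}\label{collapse}
If $p=1$ and \eqref{star} holds, then every $T\in\cSS$ is a norm limit of operators $jS$ with $S\in L(X,\ell_1)$. Thus, $\cSS=\Jj$.
\end{theorem}

\begin{proof}
Assume that $\norm T\le1$, fix $\delta>0$, and take $v_i$ and $R$ from Lemma~\ref{rows}. The sets $\Delta_l=\{k\in\N:2^l\le W(k)<2^{l+1}\}$, $l\ge0$, are finite and non-empty. List the non-zero entries of $v_i$ in order of decreasing modulus, and let $v_{i,l}$ consist of those whose positions in the list belong to~$\Delta_l$.

Let $x$ be a flat vector whose support has size $k\in\Delta_m$. We claim that
\begin{equation}\label{decay}
\abs{\langle x,v_{i,l}\rangle}\le C\theta^{\abs{l-m}},
\end{equation}
where $C$ and $\theta<1$ depend only on~$w$. For $l\le m$, this follows from $\norm{v_{i,l}}_1\le2^{l+1}$ and $\norm x_\infty\le2^{-m}$. Let $l>m$ and $k'=\min\Delta_l$. Lemma~\ref{index} and \eqref{star} imply that $\beta<1$. Fixing $\gamma\in(\beta,1)$, we have $W(k')/W(k)\le C(k'/k)^\gamma$, so that
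$$
\abs{\langle x,v_{i,l}\rangle}\le\frac k{W(k)}\cdot\frac{W(k')}{k'}
\le C\Bigl(\frac{W(k')}{W(k)}\Bigr)^{1-1/\gamma}\le C2^{(l-m-1)(1-1/\gamma)}.
$$
This proves~\eqref{decay}.

Let $H_i$ be the set of those $l$ for which $\abs{v_i}_{\max\Delta_l}>\delta$. For $L\in\N$, put $\chi_i(l)=(1-\operatorname{dist}(l,H_i)/L)_+$, with $\chi_i=0$ if $H_i$ is empty. For each~$l$, at most $2LR$ of the numbers $\chi_i(l)$ are non-zero. Therefore
$$
\abs{\chi_i(l)-\chi_i(m)}\le\frac{\abs{l-m}}L\quad\text{and}\quad\sum_i\abs{\chi_i(l)-\chi_i(m)}\le4R\abs{l-m}.
$$
Define $S$ on $c_{00}$ to be the matrix with rows $\sum_l\chi_i(l)v_{i,l}$. By~\eqref{decay}, $\norm{Sx}_1\le CLR$ for all flat~$x$, so $S$ extends to an operator in $L(X,\ell_1)$.

For $x$ as above, write $(T-jS)x=y+z$, where
$$
y(i)=\sum_l\bigl(\chi_i(m)-\chi_i(l)\bigr)\langle x,v_{i,l}\rangle,\qquad z(i)=\bigl(1-\chi_i(m)\bigr)(Tx)(i).
$$
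Then $\norm y_1\le CR$ and $\norm y_\infty\le C/L$. Since $B_{\ell_1}$ is a.l.b., we can choose~$L$, independently of~$x$, so that $\norm y\le\delta$. If $z(i)\ne0$, then $m\notin H_i$, and so $\abs{(Tx)(i)}\le2\delta$. It follows from \eqref{tail} that, for every~$n$,
$$
\norm{T-jS}\le\delta+2n\delta+\sup_{x\in B_X}\tau_n(Tx).
$$
By Lemma~\ref{alb}, this can be made arbitrarily small by choosing first $n$ and then~$\delta$.
\end{proof}

\section{Strictly singular operators}\label{sec-ss}

Our strictly singular examples will be assembled from finite-dimensional pieces. A \term{test system} consists of an admissible sequence $(E_m)$, operators $T_m\colon E_m\to X^{N_m}$ with $N_m\to\infty$, and vectors $u_{m,i}\in B_{E_m}$ with $(T_mu_{m,i})(i)=1$ for $i\le N_m$, subject to the three conditions below. For a linear map $S\colon E_m\to\mathbb R^{N_m}$, put
$$
\tr_mS=\frac1{N_m}\sum_{i\le N_m}(Su_{m,i})(i).
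$$
We require that, for some $C$, some $K_m\to\infty$, and some space $\Lambda$ with a normalized $1$-symmetric basis and the upper $p$-estimate,
\begin{enumerate}
\item[(T1)] the set $\bigcup_mT_m(B_{E_m})$ is a.l.b.;
\item[(T2)] $\norm{(T_mx)|_F}_\Lambda\le C\norm x$ whenever $\abs F\le K_m$;
\item[(T3)] $\tr_mS_m\to0$ for every sequence of contractions $S_m\colon E_m\to\Lambda^{N_m}$.
\end{enumerate}
We will also consider an additional property:
\begin{enumerate}
\item[(T4)] $\tr_m(A_mB_m)\to0$ for all contractions $B_m\colon E_m\to\ell_p$ and $A_m\colon\ell_p\to X^{N_m}$.
\end{enumerate}
When $p=1$, it follows from (T3) and~\eqref{trunc}, because $\norm\cdot_\Lambda\le\norm\cdot_1$.

\begin{proposition}\label{system}
Suppose that we are given a test system.
\begin{enumerate}
\item[(i)] If $(\bigoplus E_m)_{\ell_p}$ is isomorphic to~$\ell_p$, then $[\Jj,\Jp\wedge\cSS]$ is wide.
\item[(ii)] If {\rm(T4)} holds, then $[\Jp\wedge\cSS,\cSS]$ and $[\Jp,\Jp\vee\cSS]$ are wide.
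\end{enumerate}
\end{proposition}

\begin{proof}
After passing to a subsequence, we have $K_l\ge N_m$ for $l>m$ and $\sum_{l<m}N_l=o(N_m)$, and there are operators $I\colon Z\to X$ and $Q\colon X\to Z$ with $QI=\mathrm{id}$, where $Z=(\bigoplus E_m)_{\ell_p}$. Place the spaces $X^{N_m}$ on disjoint blocks of coordinates of~$X$, labelled $(m,i)$, and define
$$
T_Mx=\sum_{m\in M}T_m(Qx)_m,\qquad\Phi_m(S)=\frac1{N_m}\sum_i(SIu_{m,i})(m,i).
$$
By the upper $p$-estimate, $T_M$ is bounded. Given $\eps>0$, (T1) provides $n$ such that $\tau_n(T_mx)\le\eps\norm x$ for all $m$ and~$x$. Separating the $n$ largest entries in each block, we get $T_M(B_X)\subseteq C(\eps)B_{\ell_p}+\eps\norm QB_X$. Hence $T_M\in\cSS$. Clearly, $\Phi_m(T_M)=1$ for $m\in M$, and $T_M$ is not compact if $M$ is infinite.

We verify the remaining hypothesis of Lemma~\ref{ultra}. We may assume that $\norm A\le1$ and $\norm{T_MBI}\le1$. Fix $\eps>0$, choose $n$ with $\tau_n\le\eps$ on $T_MBI(B_Z)$, and put $\delta=\eps/n$. There is $d$ such that each column of $A$ has at most $d$ entries of modulus at least~$\delta$.

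Suppose that $m\notin M$ and $\abs{\Phi_m(AT_MB)}>3\eps$. Put $y_i=T_MBIu_{m,i}$. At least $\eps N_m$ indices $i$ satisfy $\abs{(Ay_i)(m,i)}>2\eps$. For each of them, one of the $n$ largest coordinates of~$y_i$, say $\kappa(i)$, satisfies
$$
\abs{y_i(\kappa(i))}\cdot\abs{(Ae_{\kappa(i)})(m,i)}\ge\delta.
$$
Both factors are then at least~$\delta$, so $\kappa$ is at most $d$-to-one. If $m$ is large, there is therefore a set $F$ of at least $\eps N_m/(2d)$ indices on which $\kappa$ is injective and takes values in the blocks with numbers $l>m$. Define $S\colon E_m\to\Lambda^{N_m}$ by
$$
Sx=\sum_{i\in F}\sign\bigl(y_i(\kappa(i))\bigr)\,(T_MBIx)(\kappa(i))\,e_i.
$$
By (T2) and the upper $p$-estimate, $\norm S\le C\norm{QBI}$. On the other hand, $\tr_mS\ge\delta\eps/(2d)$. By (T3), this can happen for only finitely many~$m$.

Thus Lemma~\ref{ultra} applies, and $J^j\subseteq J_{\cU}$ by Theorem~\ref{successor}. In case~(i), every $T_M$ lies in $J=\Jp\wedge\cSS$. In case~(ii), $J^{\ell_p}\subseteq J_{\cU}$, and we take $J=\cSS$ and $J=\Jp\vee\cSS$.
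\end{proof}

We have three sources of test systems. The first consists of formal identities.

\begin{lemma}\label{formal}
Let $V$ be a profile with $W=o(V)$, and let $(\psi_m)$ be an admissible sequence of profiles with $V\le C\psi_m$ on $[1,m]$. If $N_m\ge m$ and
\begin{equation}\label{stop}
\max_{m\le n\le N_m}\frac{W(n)}{\psi_m(n)}\to0,\qquad\min_{1\le n\le N_m}\frac{\psi_m(n)}{V(n)}\to0,
\end{equation}
then the formal identities $\Lambda_{\psi_m}^{N_m}\to X^{N_m}$ and the vectors $u_{m,i}=e_i$ form a test system.

Suppose that $\inf_n\psi_m(n)/V(n)=0$ for each~$m$. Put $\eps_m=\sup_{n\ge m}(W(n)/V(n))^{1/2}$, and let $n_m$ be the least $n\in\N$ with $\psi_m(n)<\eps_mV(n)$. Then, for large~$m$, we have $n_m>m$ and $W\le2\eps_m\psi_m$ on $[m,n_m]$. In particular, $N_m=n_m$ satisfies~\eqref{stop}.
\end{lemma}

\begin{proof}
The formal identities are uniformly bounded by~\eqref{layer}. Given $\eps>0$, there is $n$ such that $W\le\eps\psi_m$ on $[n,N_m]$ for all~$m$. Let $y$ be obtained by deleting the $n$ largest entries of a unit vector of $\Lambda_{\psi_m}^{N_m}$. Either $y=0$, or $n\le N_m$ and \eqref{layer} gives
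$$
\norm y^p\le\eps+W(n)\norm y_\infty^p\le\eps+W(n)/\psi_m(n)\le2\eps.
$$
This proves (T1). Condition (T2) holds with $\Lambda=\Lambda_V$ and $K_m=m$. If $S\colon\Lambda_{\psi_m}^{N_m}\to\Lambda_V^{N_m}$ is a contraction, then so is the average of its conjugates by signed permutations, which equals $(\tr_mS)\,\mathrm{id}$. Hence $\abs{\tr_mS}^p\le\psi_m(n)/V(n)$ for all $n\le N_m$, and (T3) follows.

For the last assertion, $n_m>m$ once $\eps_m<1/C$. Minimality and concavity give $\psi_m\ge\eps_mV/2$ on $[1,n_m]$, while $W\le\eps_m^2V$ on $[m,\infty)$.
\end{proof}

The second source consists of matrices with almost orthogonal rows. Such matrices were used to construct ideals in~\cite{FSZ1}.

\begin{lemma}\label{random}
Let $2\le s<\infty$ and $m,K\in\N$. For all large $n$ and $N=\lceil mn^{s/2}\rceil$, there are $u_1,\dots,u_N\in\{\pm n^{-1/2}\}^n$ such that $Tx=(\langle x,u_i\rangle)_{i\le N}$ satisfies
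$$
\norm{Tx}_s\le C(s,m)\norm x_2\qquad\text{and}\qquad\norm{(Tx)|_F}_2\le2\norm x_2\quad\text{if }\abs F\le K.
$$
\end{lemma}

\begin{proof}
Choose the signs at random. By~\eqref{chevet}, the first inequality holds with probability at least~$\frac12$. By Hoeffding's inequality, with probability tending to one we have $\abs{\langle u_i,u_k\rangle}\le1/K$ for all $i\ne k$. In this event, the Gram matrix of any $K$ of the vectors has norm at most~$2$.
\end{proof}

The third source, for $1<p<2$, consists of Rosenthal's three-valued variables, which were used for ideals in~\cite{SZ,Wa1}. Let $\Omega(L,N)$ be the set $\{1,\dots,2L\}^N$ with the uniform measure $\mu$ of total mass~$L$. Let $u_i$ equal $1$ where the $i$-th coordinate is~$1$, equal $-1$ where it is~$2$, and vanish elsewhere. Thus $\mu(\supp u_i)=1$. Put $Tx=(\int xu_i\,d\mu)_{i\le N}$. By~\eqref{rosenthal},
\begin{equation}\label{three}
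\norm{T^*v}_{L_q(\mu)}=\Bignorm{\sum v(i)u_i}_{L_q(\mu)}\le C_p\bigl(\norm v_q+L^{1/2-1/p}\norm v_2\bigr).
\end{equation}
If $\abs{\supp v}\le L$, the right-hand side is at most $2C_p\norm v_q$.

\begin{theorem}\label{wide1}
If $p>1$, then $[\Jj,\Jp\wedge\cSS]$ is wide.
\end{theorem}

\begin{proof}
Fix $m$ and $K\ge m$. If $p\ge2$, let $E_m=\ell_2^n$, and take $T_m$ and $u_{m,i}=u_i$ from Lemma~\ref{random} with $s=p$. If $p<2$, let $N=mK$ and $E_m=L_p(\Omega(K,N))$, with $T_m$ and $u_i$ as in~\eqref{three}. In both cases, $(\bigoplus E_m)_{\ell_p}$ is isomorphic to~$\ell_p$ (see \cite[p.~73]{LT1}), and (T2) holds with $\Lambda=\ell_p$ and $K_m=K$.

The norm of $T_m\colon E_m\to\ell_p^N$ is bounded independently of~$K$. So we can choose $K$ with $\tau_K\le1/m$ on $T_m(B_{E_m})$. Then $T_m(B_{E_m})\subseteq CB_{\ell_p}+m^{-1}B_X$, which gives (T1).

Let $S\colon E_m\to\ell_p^N$ be a contraction. If $p\ge2$, then
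$$
N\abs{\tr_mS}^p\le\sum_i\norm{S^*e_i^*}_2^p\le\E\norm{S(\epsilon_1,\dots,\epsilon_n)}_p^p\le n^{p/2}\le N/m.
$$
If $p<2$, then
$$
N\abs{\tr_mS}^p\le\sum_i\abs{(Su_i)(i)}^p\le\E\Bignorm{\sum\epsilon_iSu_i}_p^p\le Km^{p/2}=Nm^{p/2-1}.
$$
This proves (T3), and Proposition~\ref{system}(i) applies.
\end{proof}

\begin{remark}\label{question}
In this construction, $T_{\N}=(T_{\N}I)Q\notin\Jj$, and the domain of $T_{\N}I$ is isomorphic to~$\ell_p$. So for every $p>1$ and every~$w$, some strictly singular operator from $\ell_p$ to $d_{w,p}$ is not a limit of operators $jS$ with $S\in L(\ell_p)$.
\end{remark}

\begin{theorem}\label{wide2}
If $p=1$ and \eqref{star} fails, then $[\Jp\wedge\cSS,\cSS]$ and $[\Jp,\Jp\vee\cSS]$ are wide.
\end{theorem}

\begin{proof}
Since (T4) is automatic, any test system will do. Suppose first that $W=o(\phi)$ for some $\phi\in\cD$. Choose $k_m\to\infty$ such that $\phi\le2W^{(k_m)}$ on $[1,m]$. As $W^{(k_m)}\le k_mW$, Lemma~\ref{formal} applies with $V=\phi$ and $\psi_m=W^{(k_m)}$.

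Now suppose that $w\in\ell_2$. Then $W(n^2)/n\to0$, so there are arbitrarily large $n$ such that $W(n^2)/n\le W(l^2)/l$ for all $l\le n$. For such~$n$, taking $l=\lfloor\sqrt{nt}\rfloor$ gives
$$
\sqrt t\le2\sqrt n\,W(nt)/W(n^2),\qquad1\le t\le n.
$$
Let $E_m$ be $\Lambda_{W^{(n)}}^n$ with its norm multiplied by $\sqrt n/W^{(n)}(n)$, where $n\ge m$ is a large integer of this kind. Testing on flat vectors shows that $\norm x_2\le2\norm x_{E_m}$. Take $T_m$ and $u_i$ from Lemma~\ref{random} with $s=2$; note that $\norm{u_i}_{E_m}=1$.

Condition (T2) holds with $\Lambda=\ell_2$. Since $B_{\ell_2}$ is a.l.b., we get (T1) as in Theorem~\ref{wide1}, by choosing first $K$ and then~$n$. Finally, if $S\colon E_m\to\ell_2^N$ is a contraction, the $2$-summing inequality in $E_m^*$ yields $N\abs{\tr_mS}^2\le\sum\norm{S^*e_i^*}^2\le n=N/m$. This proves (T3).
\end{proof}

\section{Operators factorable through $\ell_p$}

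In this section $p>1$. We show that $\Jp$ never contains $\cSS$ by constructing test systems with property~(T4). We first enlarge the supply of admissible profiles, using a vector-valued form of the projection in~\cite{Ros}.

\begin{lemma}\label{delay}
If $\phi_m\in\cD$ and $K_m\in\N$, then the profiles $K_m\phi_m(\cdot/K_m)$ form an admissible sequence.
\end{lemma}

\begin{proof}
Let $\psi=K\phi(\cdot/K)$, and let $\xi_1,\dots,\xi_N$ be independent $\{0,1\}$-valued variables of mean $1/K$ on a finite probability space. By Lemma~\ref{sums}, it suffices to factor the identity of $\Lambda_\psi^N$ through $L_p(\Lambda_\phi^N)$ with a bound depending only on~$p$. Put
$$
Ia=K^{1/p}(a(i)\xi_i)_i,\qquad Qx=K^{1/q}\bigl(\E\,\xi_ix(i)\bigr)_i.
$$
Then $QI=\mathrm{id}$, and $\norm I\le1$ by \eqref{layer} and Jensen's inequality.

On $[0,N]$, the function $\phi$ is a non-negative combination of the functions $\min(\cdot,l)$, $l\in\N$, and $\psi$ is the same combination of the functions $\min(\cdot,Kl)$. So it remains to show that
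$$
\sum_{i\in F}\abs{(Qx)(i)}^p\le C\,\E\sum_{i\le l}x_i^{*p}\qquad\text{if }\abs F\le Kl.
$$
Put $R=1+l^{-1}\sum_F\xi_i$. Then $\sum_F\xi_i\abs{x(i)}^p\le R\sum_{i\le l}x_i^{*p}$ pointwise. Also, $\E e^R\le e^e$, whence $\E\,\xi_iR^{q-1}\le K^{-1}\E(1+R)^{q-1}\le C/K$. By H\"older's inequality,
$$
\abs{(Qx)(i)}^p\le K^{p-1}\bigl(\E\,\xi_iR^{q-1}\bigr)^{p-1}\,\E\frac{\xi_i\abs{x(i)}^p}R\le C\,\E\frac{\xi_i\abs{x(i)}^p}R.
$$
Summing over $F$ completes the proof.
\end{proof}

\begin{corollary}\label{profiles}
Let $0<\gamma\le1$ and $W(n)=o(n^\gamma)$. There is an admissible sequence $(\psi_m)$ such that $n^\gamma\le C\psi_m(n)$ for $n\le m$ and $\inf_n\psi_m(n)/n^\gamma=0$. Each $\psi_m$ is a dilation of $W$ or equals $m\phi(\cdot/m)$ with $\phi\in\cD$.
\end{corollary}

\begin{proof}
Take any $\phi\in\cD$. If $\inf\phi(n)/n^\gamma=0$, put $\psi_m=m\phi(\cdot/m)$. Otherwise, put $\psi_m=W^{(k_m)}$, where $k_m\to\infty$ and $\phi\le2W^{(k_m)}$ on $[1,m]$.
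\end{proof}

For $p<2$, put $s=2/(2-p)$ and
$$
\rho(N)=\norm{\mathrm{id}\colon\ell_2^N\to X^N}^p=(w_1^s+\dots+w_N^s)^{1/s}.
$$
Then $W(N)\le\rho(N)N^{p/2}\le N$, $\rho(N)=o(N^{1-p/2})$, and $1\le\rho(N+1)\le2\rho(N)$.

\begin{lemma}\label{obstruction}
Let $u_1,\dots,u_N$ belong to a Banach lattice~$E$, and let $B\colon E\to\ell_p$ and $A\colon\ell_p\to X^N$ be contractions. For $1\le n\le N$, let the random set $\sigma$ contain each $i\le N$ independently with probability~$n/N$. Put
$$
\Theta=\Bigl|\frac1N\sum_i(ABu_i)(i)\Bigr|,\qquad\Psi(n)=\E\Bignorm{\Bigl(\sum_{i\in\sigma}u_i^2\Bigr)^{1/2}}^p.
$$
If $p\ge2$, then $\Theta^p\le2^p\Psi(N)/N$. If $p<2$, then
$$
\Theta^p\le C_p\Bigl(\frac{\Psi(n)}n+\frac{\Psi(n)}{\rho(N)n^{p/2}}\Bigr).
$$
For $E=\Lambda_\psi^N$ and $u_i=e_i$, we have $\Psi(n)\le\psi(n)$.
\end{lemma}

\begin{proof}
The last statement is Jensen's inequality. For $p\ge2$, we have $N\Theta^p\le\sum\norm{Bu_i}_p^p\le2^p\Psi(N)$ by~\eqref{krivine}.

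Let $p<2$, $y_i=A^*e_i^*\in B_{\ell_q}$, and $g=(N^{-1}\sum y_i^2)^{1/2}$. By~\eqref{krivine}, $\norm{\sum b_i^2y_i^2}_{q/2}\le4\norm b_{X^*}^2$ for all $b\in\mathbb R^N$. Averaging over the permutations of $b$ gives $\norm b_2\norm g_q\le2\norm b_{X^*}$. By duality, $\norm g_q\le2\rho(N)^{-1/p}$. Applying \eqref{rosenthal} in each coordinate, we get
$$
\E\Bignorm{\Bigl(\sum_\sigma y_i^2\Bigr)^{1/2}}_q^q\le C\bigl(n+n^{q/2}\norm g_q^q\bigr).
$$
Now the inequalities of Cauchy--Schwarz and H\"older, together with~\eqref{krivine}, yield
$$
n\Theta=\Bigl|\E\sum_\sigma\langle Bu_i,y_i\rangle\Bigr|\le C\Psi(n)^{1/p}\bigl(n^{1/q}+n^{1/2}\rho(N)^{-1/p}\bigr),
$$
as required.
\end{proof}

\begin{theorem}\label{wide3}
If $p>1$, then $[\Jp\wedge\cSS,\cSS]$ and $[\Jp,\Jp\vee\cSS]$ are wide.
\end{theorem}

\begin{proof}
By Proposition~\ref{system}, we need a test system satisfying~(T4).

\emph{Case 1: $W(n)=o(n^\gamma)$, where $\gamma=\min(1,p/2)$.} Corollary~\ref{profiles} and Lemma~\ref{formal}, with $V(n)=n^\gamma$, give a test system with $\psi_m(N_m)=o(N_m^\gamma)$. Lemma~\ref{obstruction} with $n=N_m$ gives~(T4).

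This covers all $p\ge2$. If $p<2$ and $w\in\ell_s$, then $W(n)=o(n^{p/2})$ by H\"older's inequality. So from now on we assume that $p<2$ and $\rho(N)\to\infty$.

\emph{Case 2: for every $m\in\N$ there are $\phi\in\cD$ and $a,b\in\N$ with}
\begin{equation}\label{ascent}
b\ge a^2,\qquad\phi(a)\le\frac am,\qquad\frac{\phi(b)}{b^{p/2}}\ge m^2\frac{\phi(a)}{a^{p/2}}.
\end{equation}
Fix $m$ and such $\phi,a,b$. Let $K\ge m$ be large, put $\psi=K\phi(\cdot/K)$, and let $N$ be the least integer with
$$
\rho(N)\ge R:=m^{-1}K^{1-p/2}\phi(b)b^{-p/2}.
$$
For large~$K$, we have $\rho(N)\le2R$ and $N\ge Ka$. Let $E_m$ be the space of functions on $\Omega(Kb,N)$ with the norm given by
$$
\norm x^p=\int_0^\infty\psi\bigl(\mu\{\abs x^p>\lambda\}\bigr)d\lambda.
$$
The atoms have mass $1/H$ for an integer~$H$, so $E_m$ is isometric to a finite section of the space with profile $HK\phi(\cdot/(HK))$. Hence $(E_m)$ is admissible by Lemma~\ref{delay}. Take $T_m$ and $u_i$ as in~\eqref{three}.

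Since $\psi(t)=t$ on $[0,K]$, the norm of $E_m$ agrees with that of $L_p(\mu)$ on functions whose support has measure at most~$K$. If $\abs{\supp v}\le K$, then the support of $T_m^*v$ is such a set. So $\norm{u_i}=1$, and \eqref{three} gives (T2) with $\Lambda=\ell_p$ and $K_m=K$.

By concavity, $\norm x_{L_p}^p\le(b/\phi(b))\norm x^p$ on~$E_m$. The dual form of \eqref{three} shows that, for $x\in B_{E_m}$, we can write $T_mx=y+z$ with
$$
\norm y_p^p\le\frac{Cb}{\phi(b)}\quad\text{and}\quad\norm z_X^p\le\rho(N)\norm z_2^p\le2R\,\frac{Cb}{\phi(b)}(Kb)^{p/2-1}=\frac{2C}m.
$$
The bound on $y$ does not depend on~$K$, so $\tau_K(y)\le1/m$ if $K$ is large enough. Together with (T2), this gives $T_m(B_{E_m})\subseteq CB_{\ell_p}+o(1)B_X$, and (T1) follows.

Apply Lemma~\ref{obstruction} with $n=Ka$. Jointly in $\sigma$ and the point of $\Omega(Kb,N)$, the variable $g=\sum_\sigma u_i^2$ is binomial with mean~$a/b$. Hence $\E\mu\{g\ge l\}\le Kb(a/b)^l/l!$. Using $g^{p/2}\le g$, Jensen's inequality, $\psi(t)\le t$, and $b\ge a^2$, we obtain
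$$
\Psi(n)\le\sum_{l\ge1}\psi\Bigl(\frac{Kb(a/b)^l}{l!}\Bigr)\le K\phi(a)+K\le2K\phi(a).
$$
By~\eqref{ascent}, both fractions in Lemma~\ref{obstruction} are at most $2/m$. This proves (T4), which contains (T3) because $\Lambda=\ell_p$.

Suppose now that \eqref{ascent} has no solutions for some $m=m_0$. Fix an integer $a$ with $m_0^2a^{p/2}<a/m_0$, and put $r_l=W(a^{l+1})/W(a^l)$. If $r_l\le a/m_0<r_{l+1}$ for infinitely many~$l$, then a limit point of the corresponding profiles $W^{(a^l)}$ satisfies \eqref{ascent} with $b=a^2$. So only two cases remain. In both, we use Lemma~\ref{formal} with $V(n)=n$ and consider only large~$m$.

\emph{Case 3: $r_l>a/m_0$ for all large~$l$.} There are $\alpha>p/2$ and $c>0$ such that $W(N)/W(n)\ge c(N/n)^\alpha$ for $1\le n\le N$. Take $\psi_m$ from Corollary~\ref{profiles} with $\gamma=1$. These profiles satisfy the same inequality for $m\le n\le N$, with a smaller $c$ independent of~$m$. Let $\eps_m$ and $n_m$ be as in Lemma~\ref{formal}, and put $\eta_m=1/\log(1/\eps_m)$.

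If $W\le\eta_m\psi_m$ on $[n_m,\infty)$, choose $N_m\ge n_m$ with $\rho(N_m)\ge m\psi_m(n_m)$. Otherwise, let $N_m>n_m$ be the least integer with $W(N_m)>\eta_m\psi_m(N_m)$. Then $N_m/n_m\ge W(N_m)/W(n_m)\ge\eta_m/(2\eps_m)$, so that
$$
\frac{\rho(N_m)n_m^{p/2}}{\psi_m(n_m)}\ge\eta_m\frac{\psi_m(N_m)}{\psi_m(n_m)}\Bigl(\frac{n_m}{N_m}\Bigr)^{p/2}\ge c\,\eta_m\Bigl(\frac{\eta_m}{2\eps_m}\Bigr)^{\alpha-p/2}\to\infty.
$$
With either choice, $W\le2\eta_m\psi_m$ on $[m,N_m]$ and $\psi_m(n_m)<\eps_mn_m$, so \eqref{stop} holds. Lemma~\ref{obstruction} with $n=n_m$ gives~(T4).

\emph{Case 4: $r_l\le a/m_0$ for all large~$l$.} By the failure of~\eqref{ascent}, all limit points $\phi$ of $(W^{(a^l)})$ satisfy $\phi(n)\le Cn^{p/2}$ with a common~$C$. Since $W^{(k)}\le aW^{(a^l)}$ for $a^l\le k<a^{l+1}$, we get $\limsup_kW^{(k)}(n)\le Cn^{p/2}$ for all~$n$.

Thus, for each fixed $L$ and all large~$N$, we have $W(i)\ge c(i/N)^{p/2}W(N)$ for $N/L\le i\le N$, where $c$ does not depend on~$L$. By Hardy's inequality,
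$$
\rho(N)^s\ge c\sum_{i\le N}\Bigl(\frac{W(i)}i\Bigr)^s\ge c\Bigl(\frac{W(N)}{N^{p/2}}\Bigr)^s\sum_{N/L\le i\le N}\frac1i.
$$
As $L$ is arbitrary, it follows that
$$
\eta_m:=\sup_{N\ge m}\Bigl(\frac{W(N)}{\rho(N)N^{p/2}}\Bigr)^{1/2}\to0.
$$
Take any $\phi\in\cD$ and put $\psi_m=m\phi(\cdot/m)$. Note that $W(m)\le\eta_m^2\psi_m(m)$. Let $N_m>m$ be the least integer with $W(N_m)>\eta_m\psi_m(N_m)$, if there is one. Then
$$
\psi_m(N_m)\le\eta_m\rho(N_m)N_m^{p/2}\le\eta_mN_m.
$$
If there is none, choose $N_m$ so large that these inequalities hold; this is possible because $\phi(n)\le Cn^{p/2}$ and $\rho(N)\to\infty$. With either choice, $W\le2\eta_m\psi_m$ on $[m,N_m]$. So \eqref{stop} holds, and Lemma~\ref{obstruction} with $n=N_m$ gives~(T4).
\end{proof}

\section{$d_{w,p}$-strictly singular operators}

We return to arbitrary $1\le p<\infty$. The operators in this section are tensor multiplications by power sequences. The idea of treating such sequences as approximate eigenvectors of dilations goes back to the circle of ideas around Krivine's theorem; cf.\ \cite[Theorem~2.b.6]{LT2}.

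If $\beta\in\{0,1\}$, put $U=W$. Otherwise, let $U\in\cD$ be given by Lemma~\ref{index}. In either case, $U$ is unbounded, $U(n)=o(n)$, and $\sup_{k,n}U^{(k)}(n)/n^\gamma<\infty$ for $\gamma>\beta$. Put $Y=\Lambda_U$.

The basis of $Y$ is not equivalent to that of~$\ell_2$. Indeed, otherwise $U(n)\asymp n^{p/2}$, so $p<2$, and the vectors $(i^{-1/2})_{i\le n}$ would have norms of order $(\log n)^{1/p}$. Moreover,
\begin{equation}\label{notr}
\inf\bigl\{\norm a_{p/\beta}:a\in c_{00},\ \norm a_Y=1\bigr\}=0\qquad\text{if }\beta<1.
\end{equation}
For $\beta=0$, where $p/\beta=\infty$, this holds because $U$ is unbounded. For $\beta>0$, the vector $a=(i^{-\beta/p})_{i\le n}$ satisfies $\norm a_Y^p\ge\beta\log n$ and $\norm a_{p/\beta}^p\le(1+\log n)^\beta$.

We write $x\otimes y$ for the vector $(x(i)y(l))_{i,l}$, and $1_n$ for $e_1+\dots+e_n$. Given $\gamma>\beta$, put $h=(i^{-\gamma/p})_{i\ge1}$ and
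$$
F(k)=\norm{1_k\otimes h}_U^p=\int_0^1U\bigl(k\lfloor\lambda^{-1/\gamma}\rfloor\bigr)d\lambda,\qquad G(k)=\frac{F(k)}{U(k)}=\norm h_{U^{(k)}}^p.
$$
Since $\gamma>\beta$, the function $G$ is bounded. So there are arbitrarily large $k$ such that $G(k')\le2G(k)$ for all $k'\ge k$. For any such~$k$, we call
$$
T\colon\Lambda_{U^{(k)}}\to\Lambda_{U^{(k)}}(\N^2),\qquad Tx=G(k)^{-1/p}x\otimes h,
$$
a \term{$\gamma$-smoothing}. It is positive and preserves disjointness.

\begin{lemma}\label{smooth}
Every $\gamma$-smoothing $T$ satisfies $\norm T\le2$, and the following hold.
\begin{enumerate}
\item[(i)] If $\gamma<1$, then $\norm{a\otimes Tx}\le\norm a_{p/\gamma}\norm{Tx}$ for all $a\in c_{00}$.
\item[(ii)] If $\beta=1$ and $2d\le\sum_ii^{-\gamma}$, then $\sum\norm{Tx_i}^p\le5\norm{\sum x_i}^p$ for all disjoint $x_1,\dots,x_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\norm{T1_n}^p=F(kn)/F(k)\le2U^{(k)}(n)$. Since \eqref{layer} is a norm in~$\abs x^p$,
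\begin{equation}\label{Tlayer}
\norm{Tx}^p\le\frac1{F(k)}\int_0^\infty F\bigl(k\,\#\{\abs x^p>\lambda\}\bigr)d\lambda\le2\norm x^p.
\end{equation}

(i) At most $(\norm a_{p/\gamma}/\lambda)^{p/\gamma}$ entries of $a\otimes h$ have modulus at least~$\lambda$. Hence $(a\otimes h)^*\le\norm a_{p/\gamma}h$, which implies the claim.

(ii) The function $\widetilde F(t)=\int_0^1U(t\lambda^{-1/\gamma})d\lambda$ is concave, and $F\le\widetilde F\le2F$ at integers. A change of variable gives $\widetilde F(t/d)\le d^{-\gamma}\widetilde F(t)+U(t)$. As $\gamma>1$, for $n=n_1+\dots+n_d$ we obtain
$$
\sum_i\frac{F(kn_i)}{F(k)}\le\frac{d\widetilde F(kn/d)}{F(k)}\le\frac{2F(kn)+dU(kn)}{F(k)}\le\Bigl(4+\frac d{G(k)}\Bigr)U^{(k)}(n).
$$
By Lemma~\ref{index}, the profile $\phi(n)=n$ belongs to~$\cD$. So Fatou's lemma gives $2G(k)\ge\limsup G\ge\norm h_p^p\ge2d$. It remains to apply the first inequality in~\eqref{Tlayer} to each~$x_i$.
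\end{proof}

\begin{lemma}\label{key}
For every $c>0$ there are $n(c)\in\N$ and $\gamma(c)>\beta$ with the following property. Let $T\colon Z\to Z'$ be an $\ell_p$-direct sum of smoothings with parameters in $(\beta,\gamma(c)]$, and let $B\colon Y^N\to Z$ and $A\colon Z'\to Y^N$ be contractions. Then fewer than $n(c)$ diagonal entries of $ATB$ have modulus at least~$c$.
\end{lemma}

\begin{proof}
Suppose that there are $n$ such entries. For the corresponding indices, put $x_i=\abs{Be_i}$ and $y_i=\abs{A^*e_i^*}$. These vectors have norm at most one, and $\langle Tx_i,y_i\rangle\ge c$. By~\eqref{krivine},
\begin{equation}\label{squares}
\Bignorm{\Bigl(\sum a_i^2x_i^2\Bigr)^{1/2}}\le2\norm a_Y,\qquad\Bignorm{\Bigl(\sum b_i^2y_i^2\Bigr)^{1/2}}\le2\norm b_{Y^*}.
\end{equation}

\emph{Step 1: passing to disjoint vectors.} Let $n'$ be given, and choose $\eta>0$ with $n'\sqrt{2\eta}\le c/2$. Since the basis of $Y$ is not equivalent to that of~$\ell_2$, there is a unit vector $a\in\ell_2^{d'}$, for some~$d'$, with $\norm a_Y<\eta/4$ or $\norm a_{Y^*}<\eta/4$. In the first case, for any $k$ and any placement of $a$ on $d'$ of our indices,
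$$
\Bigl(\sum_ia_i^2\langle Tx_i,y_k\rangle^2\Bigr)^{1/2}\le\Bigl\langle\Bigl(\sum_ia_i^2x_i^2\Bigr)^{1/2},T^*y_k\Bigr\rangle<\eta.
$$
So, for each~$k$, fewer than $d'$ indices $i$ satisfy $\langle Tx_i,y_k\rangle\ge\eta$. In the second case, the same is true of $\langle Tx_k,y_i\rangle$. Thus, if $n\ge n'd'$, we can select $n'$ indices such that, for any two of them, one of these two pairings is less than~$\eta$.

Let $\zeta_i=x_i\cdot T^*y_i$ be the pointwise product. For distinct selected indices,
$$
\norm{\zeta_i\wedge\zeta_k}_1\le\bigl(\langle Tx_i,y_k\rangle\langle Tx_k,y_i\rangle\bigr)^{1/2}\le\sqrt{2\eta}.
$$
Restrict $x_i$ to the set where $\zeta_i$ is strictly larger than all the other selected~$\zeta_k$. Then put $z_i=Tx_i$ and restrict $y_i$ to $\supp z_i$. Now each of the families $(x_i)$, $(z_i)$, $(y_i)$ consists of $n'$ disjoint vectors, \eqref{squares} still holds, and $\langle z_i,y_i\rangle\ge c/2$. It remains to reach a contradiction for suitable $n'$ and~$\gamma(c)$.

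\emph{Step 2: the case $\beta=1$.} Choose $n'$ with $5\cdot2^pU(n')<n'(c/2)^p$, and then $\gamma(c)>1$ with $\sum i^{-\gamma(c)}\ge2n'$. Applying Lemma~\ref{smooth}(ii) in each summand, we get $n'(c/2)^p\le\sum\norm{z_i}^p\le5\cdot2^pU(n')$, a contradiction.

\emph{Step 3: the case $\beta<1$.} Choose $l$ with $4^pU(l)<l(c/4)^p$, and put $\delta=c/(4l)$. By~\eqref{notr}, there are $d$, $a\in\mathbb R_+^d$, and $\gamma(c)\in(\beta,1)$ with $\norm a_Y=1$ and $\norm a_{p/\gamma(c)}<\delta/4$. Let $b\in\mathbb R_+^d$ be a norming functional for~$a$, and put $n'=2dl$.

Below, rearrangements and tensor products are taken separately in each summand of~$Z'$. Put
$$
[z_k,y_i]=\sup\bigl\{\langle z,y_i\rangle:z\ge0,\ z^*\le z_k^*\bigr\}.
$$
For each~$k$, fewer than $d$ indices $i$ satisfy $[z_k,y_i]>\delta$. Indeed, otherwise we could place $a$ and $b$ on $d$ such indices, choose witnesses $\tilde z_i$ supported in $\supp y_i$, and deduce from \eqref{squares} and Lemma~\ref{smooth}(i) that
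$$
\delta<\Bigl\langle\sum a_i\tilde z_i,\sum b_iy_i\Bigr\rangle\le2\norm{a\otimes z_k}\le4\norm a_{p/\gamma(c)}<\delta.
$$
Join $i\ne k$ if $[z_k,y_i]>\delta$ or $[z_i,y_k]>\delta$. This graph has average degree at most $2(d-1)$, so it has an independent set $\Gamma$ of size~$l$.

In each summand, put $d_i(\lambda)=\#\{z_i^p>\lambda\}$ for $i\in\Gamma$. Let $D_i$ be the set of those $\lambda$ for which $d_i(\lambda)>d_k(\lambda)$ for all $k\in\Gamma\setminus\{i\}$. Define $z_i',z_i''\ge0$ by
$$
(z_i'')^p=\int_{D_i}1_{\{z_i^p>\lambda\}}\,d\lambda,\qquad(z_i')^p=z_i^p-(z_i'')^p.
$$
Then $z_i\le z_i'+z_i''$. The $t$-th largest entry of $(z_i')^p$ is the measure of $\{\lambda\notin D_i:d_i(\lambda)\ge t\}$, which shows that $(z_i')^*\le\max_{k\in\Gamma\setminus\{i\}}z_k^*$. Hence
$$
\langle z_i',y_i\rangle\le\sum_{k\in\Gamma\setminus\{i\}}[z_k,y_i]\le c/4,
$$
and so $\norm{z_i''}\ge c/4$.

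On the other hand, in a summand with profile~$\psi$, we have $\norm{z_i''}_\psi^p\le\int_{D_i}\psi(d_i(\lambda))d\lambda$, and the sets $D_i$ are disjoint. Adding over $i$ and over the summands, we obtain
$$
l(c/4)^p\le\sum_\Gamma\norm{z_i''}^p\le\Bignorm{\sum_\Gamma z_i}^p\le4^pU(l),
$$
contrary to the choice of~$l$.
\end{proof}

\begin{theorem}\label{wide4}
For every $w$ and every $1\le p<\infty$, the interval $[\Jp\vee\cSS,\cSS_{d_{w,p}}]$ is wide.
\end{theorem}

\begin{proof}
We choose smoothings $T_m$ and numbers $c_m$ and $N_m$ inductively. At step~$m$, take $\gamma_m>\beta$ with $\gamma_m\le\gamma(c_l)$ for all $l<m$. Let $T_mx=x\otimes h_m$ be a $\gamma_m$-smoothing on $Y_m=\Lambda_{U^{(k_m)}}$, so that $\norm{h_m}=1$. Choose a finitely supported $g_m\in Y_m^*$ with $\norm{g_m}\le2$ and $\langle h_m,g_m\rangle=1$. The norms of $Y$ and $Y_m$ are equivalent, so
$$
R_m\colon Y_m(\N^2)\to Y,\qquad(R_mz)(i)=\langle z(i,\cdot),g_m\rangle,
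$$
is bounded. Put $C_m=\norm{R_m}\norm{\mathrm{id}\colon Y\to Y_m}$ and $c_m=1/(mC_m)$, and choose
$$
N_m\ge m\,n(c_m)+mC_m\sum_{l<m}N_l.
$$

Let $E_m$ be the subspace of $Y_m(\N^2)$ supported on $[1,N_m]\times[1,\max\supp g_m]$, and identify $Y_m^{N_m}$ with its first column. Let $\widehat T_m\in L(E_m)$ be the restriction to that column, followed by $T_m$ and by the restriction to~$E_m$. It has norm at most $2$ and rank at most~$N_m$, and $R_m\widehat T_me_i=e_i$ for $i\le N_m$.

Lemma~\ref{sums} applies to $(\bigoplus E_m)_{\ell_p}$. This is automatic if $U\in\cD$; if $U=W$, we take $k_m$ large enough at each step. Let $I$ and $Q$ be the resulting operators, with components $I_m$ and~$Q_m$. Define
$$
T_M=I\Bigl(\bigoplus_{m\in M}\widehat T_m\Bigr)Q,\qquad\Phi_m(S)=\frac1{N_m}\sum_{i\le N_m}(R_mQ_mSI_me_i)(i).
$$
The functionals $v_{m,i}\colon x\mapsto(R_mQ_mx)(i)$ have norm at most $2\norm Q$, so $(\Phi_m)$ is bounded. Also, $\Phi_m(T_M)=1$ for $m\in M$.

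Let $m\notin M$, and normalize $A,B\in L(X)$ so that $QAI$ and $QBI$ are contractions. The number $\Phi_m(AT_MB)$ is the normalized trace of an operator on~$Y^{N_m}$. The summands of $T_M$ with $l<m$ contribute an operator of rank at most $\sum_{l<m}N_l$ and norm at most~$2C_m$. Its normalized trace is at most $2/m$ in modulus. The summands with $l>m$ contribute an operator whose diagonal entries are bounded by~$4$. By Lemma~\ref{key}, fewer than $n(c_m)$ of these entries have modulus at least $C_mc_m=1/m$. Altogether, $\abs{\Phi_m(AT_MB)}\le7/m$.

Lemma~\ref{ultra}, with $J=L(X)$, now gives $2^{\mathfrak c}$ pairwise incomparable proper closed ideals~$J_{\cU}$. They lie in $\cSS_{d_{w,p}}$, the greatest proper ideal \cite[Theorem~5.3]{KPSTT}.

It remains to show that they contain $\cSS$ and~$J^{\ell_p}$. By Lemma~\ref{sums}, $v_{m,i}$ is a combination of indicators of disjoint sets of a common size $\kappa_m\to\infty$. Hence $\norm{v_{m,i}}_\infty\le2\norm QW(\kappa_m)^{1/p}/\kappa_m\to0$. For $S\in\cSS$, $x\in B_X$, and $n\in\N$,
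$$
\abs{\langle Sx,v_{m,i}\rangle}\le n\norm S\norm{v_{m,i}}_\infty+2\norm Q\tau_n(Sx).
$$
By Lemma~\ref{alb}, $\Phi_m(S)\to0$. Therefore $\cSS\subseteq J_{\cU}$, and $T_M\notin\cSS$ whenever $M$ is infinite. Since $J_{\cU}$ contains such an operator~$T_M$, it contains $J^{\ell_p}$ by \cite[Theorem~3.1]{KPSTT}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
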